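\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\x}{\mathbf x}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nT}[1]{\|T\|_{#1,\alpha}}

\title[Sharp bounds for the entropy form]{Sharp bounds for the entropy form of an embedded minimal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 30D45}
\keywords{Minimal surfaces, entropy differential, curvature estimates}

\begin{document}

\begin{abstract}
Bernstein and Mettler proved a curvature estimate for embedded minimal surfaces in $\R^3$ whose entropy form is small in a scale invariant sense that depends on a parameter $\alpha>0$. They asked whether the catenoid determines the optimal threshold. We show that it does for all sufficiently small and all sufficiently large $\alpha$, which also confirms the asymptotics they predicted as $\alpha\to0$. This follows from a two-sided linear comparison between the size of the entropy form and the total curvature. The comparison holds for every $\alpha$, is independent of the topology, and its lower bound is asymptotically sharp at both ends of the range of $\alpha$.
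\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma\subset\R^3$ be a non-flat oriented minimal surface with metric $g$, Gauss curvature $K$ and second fundamental form $A$. In \cite{BM}, Bernstein and Mettler attached to $\Sigma$ a meromorphic quadratic differential $P$, the \emph{entropy differential}, and showed that it vanishes identically only on pieces of Enneper's surface. They measured the \emph{entropy form} $T=\re P$ by the scale invariant quantities
\[
\nT{\Sigma}=2^{\frac1{2(1+\alpha)}}\int_\Sigma |T|_g^{\frac1{1+\alpha}}|K|^{\frac{\alpha}{1+\alpha}}\mu_g,\qquad \alpha>0.
\]
From their characterization they deduced a curvature estimate \cite[Theorem 5.3]{BM}: if $\Sigma$ is properly embedded in a ball $B_{2R}$ and $\nT\Sigma$ is below some threshold depending on $\alpha$, then $|A|\le C/R$ on $\Sigma\cap B_R$.

That argument gives no value for the threshold. It cannot exceed the value of $\nT\Sigma$ on the catenoid, which is
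\[
c_\alpha=2\pi^{3/2}\,\frac{\Gamma\left(\frac{\alpha}{1+\alpha}\right)}{\Gamma\left(\frac12+\frac\alpha{1+\alpha}\right)}.
\]
Question 1 of \cite{BM} asks whether the catenoid is the unique minimizer of $\nT\Sigma$ among non-flat properly embedded minimal surfaces in $\R^3$. Bernstein and Mettler verified the two statements obtained by fixing $\Sigma$ and letting $\alpha\to0$ or $\alpha\to\infty$, and predicted that the best threshold is $2\pi/\alpha+o(1/\alpha)$ as $\alpha\to0$. Since their limits are taken one surface at a time, they do not settle the question for any value of $\alpha$. Mettler and Poerschke \cite{MP} later developed the description of $P$ as a Schwarzian derivative, but we know of no subsequent work on the threshold.

Our main result is an estimate which is uniform in both $\Sigma$ and $\alpha$.

\begin{thm}\label{Main}
There are constants $\theta_0>0$ and $C<\infty$, and a function $\theta:(0,\infty)\to[\theta_0,1]$ with
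\[
\lim_{\alpha\to0}\theta(\alpha)=\lim_{\alpha\to\infty}\theta(\alpha)=1,
\]
such that for every $\alpha>0$ and every properly embedded minimal surface $\Sigma$ in $\R^3$,
\[
\theta(\alpha)\,\frac{c_\alpha}{4\pi}\int_\Sigma|K|\mu_g\;\le\;\nT\Sigma\;\le\; C\,c_\alpha\int_\Sigma|K|\mu_g .
\]
\end{thm}

The catenoid shows that $\theta$ cannot exceed $1$, and Enneper's surface shows that embeddedness is needed. For large $\alpha$ the factor $\theta(\alpha)$ cannot be omitted; see Remark \ref{Scherk}. The theorem yields a characterization of the catenoid, together with a gap.

\begin{cor}\label{Gap}
There are $\alpha_0\in(0,1)$ and $d_0<\infty$ with the following property. Let $\Sigma$ be a non-flat properly embedded minimal surface in $\R^3$ other than a catenoid. Then $\nT\Sigma\ge 2c_\alpha$ in each of the following cases:
\begin{enumerate}
\item $\alpha\le\alpha_0$ or $\alpha\ge1/\alpha_0$;
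\item $\alpha$ is arbitrary and $\int_\Sigma|K|\mu_g\ge4\pi d_0$.
\end{enumerate}
\end{cor}

Let $\epsilon(\alpha)$ be the infimum of $\nT\Sigma$ over all non-flat properly embedded minimal surfaces in $\R^3$. By the results above, $\theta_0c_\alpha\le\epsilon(\alpha)\le c_\alpha$ for all $\alpha$, and
\begin{equation}\label{eps}
\epsilon(\alpha)=c_\alpha\qquad\text{for }\alpha\notin(\alpha_0,1/\alpha_0).
\end{equation}
In particular, $\epsilon(\alpha)=2\pi/\alpha+O(1)$ as $\alpha\to 0$. As observed in \cite{BM}, this infimum governs the curvature estimate. We state the estimate in an intrinsic form which does not require properness.

\begin{thm}\label{Curv}
Let $\alpha>0$ and $\Lambda<\epsilon(\alpha)$. There is a constant $C=C(\alpha,\Lambda)$ such that, if $\Sigma\subset\R^3$ is an embedded minimal surface with $\nT\Sigma\le\Lambda$ and the closed intrinsic ball of radius $R$ about $x\in\Sigma$ is compact, then
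\[
R\,|A|(x)\le C.
\]
In particular, the estimate holds for every $\Lambda<c_\alpha$ when $\alpha\notin(\alpha_0,1/\alpha_0)$. For surfaces of genus zero it holds for every $\Lambda<c_\alpha$ and every $\alpha>0$. It fails for $\Lambda>\epsilon(\alpha)$, and it fails for $\Lambda=c_\alpha$ even in genus zero.
\end{thm}

We do not answer Question 1 of \cite{BM} in full. It remains open when $\alpha\in(\alpha_0,1/\alpha_0)$ and, at the same time, $\Sigma$ has positive genus and total curvature less than $4\pi d_0$. The constants $\alpha_0$ and $d_0$ come from normal family arguments and are not explicit.

The difficulty in Theorem \ref{Main} is that the poles of $P$ may cluster and cancel, leaving large regions which resemble Enneper's surface, while the topology is unbounded. Section \ref{WeierSec} expresses the problem in terms of the Gauss map, and Section \ref{EmbSec} extracts two local consequences of embeddedness. Section \ref{GapSec} combines these with an average over the geodesic flow, for large $\alpha$, and with the argument principle at every scale, for small $\alpha$. Theorem \ref{Curv} is proved in Section \ref{CurvSec}.

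\section{The Entropy Form and the Gauss Map}\label{WeierSec}

\subsection{Definitions}
Surfaces are smooth, connected and without boundary, and \emph{embedded} means injectively immersed. The form $T$ depends only on $g$, so $\nT\Sigma$ makes sense without an orientation. It is zero by convention when $\Sigma$ is flat. We write $\D_\rho(a)\subset\C$ for an open disk and $\D_\rho=\D_\rho(0)$. Throughout,
\[
p=\frac1{1+\alpha}\in(0,1).
\]

Let $\Sigma$ be oriented and non-flat, with stereographically projected Gauss map $G$ and Hopf differential $Q$. In terms of the meromorphic function $q=Q/dG^2$, the Weierstrass representation is
\begin{equation}\label{Weier}
\x=-\re\int\Big(\tfrac12(1-G^2),\ \tfrac i2(1+G^2),\ G\Big)\,q\,dG .
\end{equation}
The induced metric and the pullback of the round metric are
\begin{equation}\label{metrics}
g=\tfrac14(1+|G|^2)^2|q\,dG|^2,\qquad g_S=|K|g=\frac{4|dG|^2}{(1+|G|^2)^2}.
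\end{equation}
Let $\mu_S$ be the area measure of $g_S$. A rotation of $\R^3$ fixes $Q$ and composes $G$ with a rotation of the sphere. A homothety fixes $G$ and multiplies $Q$ by a positive constant.

Where $G$ is finite and is a local coordinate, $q$ is a zero-free holomorphic function of $G$. If $Q=dw^2$, then $P=\{G,w\}dw^2=-\{w,G\}dG^2$ by \cite[Proposition 3.1]{BM}. Put $\phi=q^{-1/4}=(dw/dG)^{-1/2}$ locally. Then $P=2(\phi''/\phi)\,dG^2$, where primes on $\phi$ and $q$ denote $d/dG$. Hence
\begin{equation}\label{fdef}
\nT\Sigma=\int_\Sigma f^p\mu_S,\qquad\text{where}\quad f=\frac{\sqrt2\,|T|_g}{|K|}=(1+|G|^2)^2\left|\frac{\phi''}{\phi}\right| .
\end{equation}
The function $f$ is invariant under rigid motions and homotheties. On the catenoid $q$ is a multiple of $G^{-2}$, so $f=(1+|G|^2)^2/(4|G|^2)$ and $c_\alpha=2\pi\int_{-1}^1(1-s^2)^{-p}ds$. We will use that
\begin{equation}\label{clim}
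\lim_{p\to0}c_\alpha=4\pi,\qquad \lim_{p\to1}(1-p)c_\alpha=2\pi .
\end{equation}

\subsection{Surfaces of finite total curvature}
Call $\Sigma$ \emph{admissible} if it is non-flat, properly embedded in $\R^3$ and of finite total curvature. By \cite{Oss}, such a surface is conformally a compact Riemann surface $M$ with one puncture for each end, and $G$ extends meromorphically to $M$. If $d$ is the degree of $G$, then $\int_\Sigma|K|\mu_g=\mu_S(M)=4\pi d$.

Let $Z\subset M$ be the finite set of ends and umbilic points, and let $n(x)\geq 0$ be the branching order of $G$ at $x$. Put $\sigma(x)=n(x)\ge1$ at an umbilic point and $\sigma(x)=n(x)+2$ at an end. Suppose $\Sigma$ is rotated so that $\infty\notin G(Z)$. The ends are embedded, so $q\,dG$ has a double pole at each of them \cite{JM}. It follows from \eqref{metrics} that $q$ has a pole of order $\sigma(x)$ at each $x\in Z$, a zero of order four at each of the $d$ simple poles of $G$, and no other zeros or poles. Using also $n+1\le2\sigma$ and the Riemann--Hurwitz formula, we obtain
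\begin{equation}\label{count}
\sum_Z\sigma=4d,\qquad D:=\sum_Z(n+1)\le8d,\qquad -\chi(M)=\sum_Zn-2d\le2d .
\end{equation}

We will apply the following observation to three different metrics. Consider a complete surface of curvature $0$ or $1$ with cone points, and a finite set $S$ containing all the cone points. A shortest path to $S$ is a smooth geodesic. So if $x\in S$ has cone angle $2\pi k$, and $\Omega_x$ is the set of points for which $x$ is a nearest point of $S$, polar coordinates give
\begin{equation}\label{polar}
\int_{\Omega_x}\Phi(\operatorname{dist}(\cdot,S))\le2\pi k\int_0^\infty\Phi(s)\,s\,ds\qquad\text{for all measurable }\Phi\ge0 .
\end{equation}

Let $r$ denote the $g_S$-distance to $Z$. Then $r\le\pi$, and the Gauss map takes the $g_S$-ball of radius $r(x)$ about $x$ isometrically onto a spherical disk. By \eqref{polar},
\begin{equation}\label{rint}
\int_M r^{-a}\mu_S\le 2\pi D\,\frac{\pi^{2-a}}{2-a}\qquad\text{for }0<a<2 .
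\end{equation}

\section{Local Consequences of Embeddedness}\label{EmbSec}
When the Gauss map is nearly constant, a minimal surface is close, after stretching in the normal direction, to the graph of a multivalued harmonic function. The next lemma rules out two kinds of such limits.

\begin{lem}\label{Flat}
Let $\Sigma_k$ be non-flat oriented embedded minimal surfaces, let $R_k\to\infty$, and let $\psi_k:\D_{R_k}\to\Sigma_k$ be holomorphic maps with
\[
G_k\circ\psi_k=a_k+\varepsilon_ku_k,\qquad q_k\circ\psi_k=b_kv_k .
\]
Here $a_k\in\C$, $b_k,\varepsilon_k\in\C\setminus\{0\}$ and $\varepsilon_k\to0$. Suppose the functions $u_k,v_k$ are holomorphic and converge locally uniformly on $\C$ to $u,v$. Then $(u,v)$ is neither of the following:
\begin{enumerate}
\item $(\zeta,\ e^\zeta)$;
\item $(y(e^\zeta-1),\ e^{-4y\zeta})$, where $y\in\C$ and $\re y>\frac12$.
\end{enumerate}
\end{lem}
\begin{proof}
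Suppose that $(u,v)$ is one of these pairs, so that $v\,du$ has no zeros. Rotate $\Sigma_k$ so that its Gauss map, pulled back by $\psi_k$, becomes
\[
\widetilde G_k=\frac{|\varepsilon_k|}{\varepsilon_k}\,\frac{G_k-a_k}{1+\bar a_kG_k}=\delta_k\tilde u_k,
\]
where
\[
\delta_k=\frac{|\varepsilon_k|}{1+|a_k|^2},\qquad \tilde u_k=u_k\Big(1+\frac{\bar a_k\varepsilon_k}{1+|a_k|^2}\,u_k\Big)^{-1}.
\]
Then $\delta_k\to0$ and $\tilde u_k\to u$, whether or not $a_k$ is bounded. The Hopf differential is still $Q_k=b_k\varepsilon_k^2v_k\,du_k^2$. After applying homotheties and passing to a subsequence, we therefore have $Q_k/d\widetilde G_k\to-2\lambda\,v\,du$ for a constant $\lambda$ with $|\lambda|=1$.

Let $z$ and $h$ be entire functions with $dz=v\,du$ and $dh=u\,dz$. By \eqref{Weier}, after translations the coordinate functions of $\Sigma_k$ satisfy
\[
\Big(x_1-ix_2,\ \frac{x_3}{2\delta_k}\Big)\circ\psi_k\longrightarrow X=(\lambda z,\ \re(\lambda h))
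\]
in $C^1_{\rm loc}(\C;\C\times\R)$. The map $X$ is an immersion, and its tangent plane at $\zeta$ is the graph of the linear function $\xi\mapsto\re(u(\zeta)\xi)$. A transverse double point of $X$ would persist for large $k$. This is impossible because $\Sigma_k$ is embedded.

Put $\tau=2\pi i$ in case (1) and $\tau=2\pi i/(1-4y)$ in case (2). Up to additive constants, $z=e^\zeta$ and $z=\frac y{1-4y}e^{(1-4y)\zeta}$, respectively. So $z$ has period $\tau$. Moreover, $u(\zeta+\tau)-u(\zeta)$ never vanishes. In case (2) this is because $0<|\tau|<2\pi$, so that $e^\tau\ne1$. The entire function $h(\zeta+\tau)-h(\zeta)$ has differential $(u(\zeta+\tau)-u(\zeta))\,dz$, so it is not constant. By Liouville's theorem, $\re\big(\lambda h(\zeta+\tau)-\lambda h(\zeta)\big)$ vanishes at some $\zeta_0$. Then $X(\zeta_0+\tau)=X(\zeta_0)$ and the two tangent planes differ, a contradiction.
\end{proof}

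We deduce an analogue of Koebe's distortion estimate, using the rescaling method familiar from Zalcman's lemma \cite{Zal}.

\begin{lem}\label{Koebe}
There is a universal constant $C_0$ with the following property. Let $\Sigma$ be a non-flat oriented embedded minimal surface, and suppose a branch of $G^{-1}$ maps $\D_\rho(a)$ into $\Sigma$, where $\rho\le2$. Then, on this branch, $|q'/q|(a)\le C_0/\rho$.
\end{lem}
\begin{proof}
Otherwise there are examples on disks $\D_{\rho_k}(a_k^0)$ with $\rho_k|q_k'/q_k|(a_k^0)\to\infty$. Let $a_k$ maximize $(\rho_k/2-|G-a_k^0|)\,|q_k'/q_k|$ on $\overline{\D}_{\rho_k/2}(a_k^0)$, and call the maximum $2R_k$. Then $R_k\to\infty$, and $\varepsilon_k=q_k(a_k)/q_k'(a_k)$ satisfies $2R_k|\varepsilon_k|\le1$. On $\D_{R_k}$, the logarithmic derivative of
\[
v_k(\zeta)=q_k(a_k+\varepsilon_k\zeta)/q_k(a_k)
\]
is bounded by $2$, and it equals $1$ at the origin. By the theorems of Montel and Liouville, a subsequence of $v_k$ converges to $e^\zeta$. This contradicts case (1) of Lemma \ref{Flat}.
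\end{proof}

\begin{cor}\label{Upper}
There are universal constants $C,C'$ such that every admissible surface satisfies $f\le Cr^{-2}$ and $\nT\Sigma\le C'c_\alpha d$ for all $\alpha>0$.
\end{cor}
\begin{proof}
Given $x\notin Z$, rotate so that $G(x)=0$. The branch of $G^{-1}$ through $x$ is defined on $\D_{r(x)/2}$, so $|q'/q|\le4C_0/r(x)$ on $\D_{r(x)/4}$. Since
\[
\phi''/\phi=-\tfrac14(q'/q)'+\tfrac1{16}(q'/q)^2,
\]
Cauchy's estimate gives the first bound. The second follows from \eqref{count} and \eqref{rint}, because $(1-p)c_\alpha$ is bounded away from zero by \eqref{clim}.
\end{proof}

\section{Lower Bounds for the Entropy Form}\label{GapSec}

\subsection{Large values of $\alpha$}
When $p$ is near zero, we need to know that $f$ is bounded below on most of $M$. As in \cite{BM}, the obstruction to small $f$ is that Enneper's surface intersects itself. To use it at most points of $M$, we must reach a double point along paths which stay away from $Z$.

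\begin{prop}\label{Large}
For each $\delta\in(0,1)$ there is a $t>0$ such that every admissible surface satisfies
\[
\mu_S(\{f\ge t\})\ge(1-\delta)^2\,4\pi d .
\]
\end{prop}
\begin{proof}
Balls and geodesics in this proof refer to $g_S$. For a unit vector $e$ tangent to $M\setminus Z$, let $\gamma_e$ be its geodesic and set
\[
I(e)=\int_0^\pi\frac{ds}{r(\gamma_e(s))},
\]
with $I(e)=\infty$ if $\gamma_e$ reaches $Z$ by time $\pi$. As $r$ is $1$-Lipschitz, for each $s\in[0,\pi]$ we have $I(e)\ge\log\big(1+\pi/(2r(\gamma_e(s)))\big)$. Hence
\begin{equation}\label{clear}
r\ge \exp(-I(e))\quad\text{along }\gamma_e([0,\pi]).
\end{equation}
Let $J(x)$ be the mean of $I$ over the unit circle at $x$. Almost every geodesic avoids $Z$, and the geodesic flow preserves Liouville measure. So \eqref{rint} gives
\[
\int_MJ\mu_S=\pi\int_Mr^{-1}\mu_S\le16\pi^3d.
\]
Put $\beta=4\pi^2/\delta$, $\Omega=\{J\le\beta\}$ and $r_0=\frac12\exp(-\beta)$. Then $\mu_S(\Omega)\ge(1-\delta)4\pi d$, and $r\ge2r_0$ on $\Omega$ by \eqref{clear}. Let $V$ be the area of a spherical disk of radius $r_0$. We claim that there is a $t>0$, depending only on $\delta$, with
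\begin{equation}\label{claim}
\mu_S\big(B(x,r_0)\cap\{f<t\}\big)\le\delta V\qquad\text{for all }x\in\Omega .
\end{equation}

Suppose that \eqref{claim} fails for surfaces $\Sigma_k$, points $x_k\in\Omega_k$ and numbers $t_k\to0$. Use rigid motions and homotheties to arrange that $x_k$ is the origin, $G_k(x_k)=0$ and $q_k(x_k)=1$. Regard $q_k$ and $f_k$ as functions of $G$ on the spherical disk of radius $2r_0$ about $0$. By Lemma \ref{Koebe}, a subsequence of $q_k$ converges there, locally uniformly, to a zero-free function $q$. The $f_k$ converge as well, and their limit vanishes on a set of area at least $\delta V$. Thus $(q^{-1/4})''\equiv0$, that is, $q=(1+bG)^{-4}$ for some $b\in\C$.

With this $q$, formula \eqref{Weier} defines an immersion $\x$ of the sphere minus the point $-1/b$, which we normalize by $\x(0)=0$. It is Enneper's surface. Indeed, after a suitable rigid motion and homothety we have $q\equiv-2$ and, with $G=\xi+i\eta$,
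\[
\x=\big(\xi-\tfrac13\xi^3+\xi\eta^2,\ -\eta+\tfrac13\eta^3-\xi^2\eta,\ \xi^2-\eta^2\big).
\]
The two points $\xi\pm i\sqrt{3+3\xi^2}$ have the same image. They are neither equal nor antipodal on the sphere, so this double point is transverse.

Denote these two points by $G_\pm(\xi)$ in the original coordinate. A branch of a hyperbola lies in no circle or line, so the real analytic functions $\arg G_\pm(\xi)$ are not locally constant. Choose a compact interval of values of $\xi$ on which $G_\pm\ne0,\infty$, both arguments have non-vanishing derivative, and the segments $[0,G_\pm(\xi)]$ avoid $-1/b$. Let $e_k^\pm(\xi)$ be the unit vectors at $x_k$ in the directions of these segments. Since $J(x_k)\le\beta$, the integrals of $I(e_k^+(\xi))+I(e_k^-(\xi))$ over the interval are bounded independently of $k$. By Fatou's lemma, there are a value of $\xi$ and a subsequence along which both $I(e_k^\pm(\xi))$ are bounded.

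The two segments are spherical geodesics of length less than $\pi$. By \eqref{clear}, the branch of $G_k^{-1}$ through $x_k$ continues to a convex neighborhood of each segment, and these neighborhoods may be chosen independent of $k$. Lemma \ref{Koebe} and Vitali's theorem show that $q_k\to q$ on each of them. By \eqref{Weier}, the corresponding pieces of $\Sigma_k$ converge smoothly to $\x$. The transverse double point of $\x$ then persists in $\Sigma_k$ for large $k$. This contradiction proves \eqref{claim}.

Finally, if $B(x',r_0)$ meets $\Omega$, then $r(x')\ge r_0$ and this ball has area $V$. Fubini's theorem and \eqref{claim} now give
\[
V\mu_S(\{f\ge t\})\ge\int_\Omega\mu_S\big(B(x,r_0)\cap\{f\ge t\}\big)\,\mu_S(dx)\ge(1-\delta)V\mu_S(\Omega).\qedhere
\]
\end{proof}

\subsection{Small values of $\alpha$}
When $p$ is near one, about $1/(1-p)$ scales near $Z$ contribute to $\int f^p\mu_S$. We organize them by the level sets of a meromorphic function. Let $\Sigma$ be admissible with $\infty\notin G(Z)$, and define on $M$
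\[
F=\frac{\phi}{\phi'}=-\frac{4q}{q'},\qquad Y=\frac{dG}{dF}.
\]
Thus
\begin{equation}\label{FY}
dG=Y\,dF,\qquad \frac{dq}q=-4Y\,\frac{dF}F,\qquad\frac{\phi''}\phi=\frac{Y-1}{YF^2}.
\end{equation}
The divisor of $q$ shows that $F$ vanishes exactly on $Z$, to order $n+1$. So $F$ has degree $D$. At each pole of $G$, the function $F$ has a simple pole and $Y=1$.

Let $M_0=\{F\ne0,\infty\}\subset\Sigma$. On $M_0$ the function $G$ is finite and $dG\neq0$, so $Y$ has no zeros there. The metric $|dF/F|^2$ on $M_0$ is complete and flat, with cone points at the zeros of $dF$. Let $m$ be its area measure. By \eqref{fdef} and \eqref{FY},
\begin{equation}\label{density}
f^p\mu_S=4\,|Y|\,|Y-1|^p\left(\frac{|F|^2|Y|}{(1+|G|^2)^2}\right)^{1-p}m .
\end{equation}
At a point of $Z$ one finds $Y=\sigma/(4n+4)\le\frac12$, whereas $Y\equiv1$ on Enneper's surface. The next lemma bounds the region where $Y$ is close to $1$, summed over all scales.

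\begin{lem}\label{Bad}
For each $\delta\in(0,\frac12)$ there is a constant $C_\delta$, depending only on $\delta$, such that the set
\[
E=\{x\in M_0:\ |F|\le1,\ |Y-1|\le\tfrac12-\delta\}
\]
satisfies $m(E)\le C_\delta d$.
\end{lem}
\begin{proof}
By \eqref{count}, $dF$ has at most $2D-\chi(M)\le18d$ zeros, counted with multiplicity. Every pole of $Y$ is a zero of $dF$ of at least the same order, so $Y$ has degree at most $18d$. Also $Y\not\equiv-1$. Hence
\[
S=\{x\in M_0:\ Y(x)\in\{-1,\infty\}\}
\]
has at most $36d$ points. It contains all cone points of $|dF/F|^2$, and the cone angles at its points add up to at most $2\pi\cdot54d$. By \eqref{polar}, it suffices to show that every point of $E$ lies within a distance of $S$ which is bounded in terms of $\delta$ alone.

If not, there are surfaces $\Sigma_k$ and points $x_k\in E_k$ at distance at least $R_k^2$ from $S_k$, with $R_k\to\infty$. The exponential maps of the flat metrics give holomorphic maps $\varphi_k:\D_{R_k^2}\to\Sigma_k$ with $\varphi_k(0)=x_k$ and $F_k\circ\varphi_k=F_k(x_k)e^\zeta$, such that $Y_k\circ\varphi_k$ omits $0$, $-1$ and $\infty$. By Montel's theorem, the functions $Y_k\circ\varphi_k(R_k^2\zeta)$ form a normal family on $\D_1$. So, along a subsequence, there is a constant $y$ with $|y-1|\le\frac12-\delta$ and
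\[
\sup_{\D_{2R_k}}|Y_k\circ\varphi_k-y|\to0.
\]

Put $\psi_k(\zeta)=\varphi_k(\zeta-R_k)$ on $\D_{R_k}$. Then $F_k\circ\psi_k=\varepsilon_ke^\zeta$, where $\varepsilon_k=F_k(x_k)e^{-R_k}\to0$. Integrating the first two equations of \eqref{FY} gives
\[
\frac{G_k\circ\psi_k-G_k(\psi_k(0))}{\varepsilon_k}\to y(e^\zeta-1),\qquad\frac{q_k\circ\psi_k}{q_k(\psi_k(0))}\to e^{-4y\zeta}
\]
locally uniformly. Since $\re y>\frac12$, this contradicts case (2) of Lemma \ref{Flat}.
\end{proof}

\begin{prop}\label{Small}
With the infimum taken over all admissible surfaces,
\[
\liminf_{\alpha\to0}\ \inf_\Sigma\ \frac{(1-p)\nT\Sigma}{d}\ge2\pi .
\]
\end{prop}
\begin{proof}
Fix $\delta\in(0,\frac12)$. The cap $\{|G|>1/\delta\}$ occupies a fraction less than $\delta^2$ of the sphere. By averaging over $\mathrm{SO}(3)$, we may rotate $\Sigma$ so that $\infty\notin G(Z)$ and
\begin{equation}\label{rot}
\sum_{x\in Z,\ |G(x)|>1/\delta}(n(x)+1)\le\delta^2D .
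\end{equation}

For every $s>0$, the region $\{|F|<s\}$ contains all $4d$ poles of $q$ and none of its zeros. When $s$ is a regular value, the argument principle and \eqref{FY} give $\int_{|F|=s}Y\,d\arg F=2\pi d$. Therefore the shells $U_j=\{e^{-j-1}<|F|\le e^{-j}\}$ satisfy
\begin{equation}\label{flux}
m(U_j)=2\pi D,\qquad\int_{U_j}|Y|\,m\ge2\pi d .
\end{equation}

We next show that little of this integral comes from points where $G$ is large. Fix a universal integer $j_0\ge0$ with $C_0e^{-j_0}\le1$, let $j\ge j_0$, and put $L=1+1/\delta$. Suppose $x\in U_j$ has distance $\rho$ from $Z$ in the complete flat metric $|dG|^2$ on $\{G\ne\infty\}$. Lemma \ref{Koebe} gives $\min(\rho,2)\le C_0|F(x)|/4$, so $\rho\le C_0e^{-j}\le1$. If $|G(x)|>L$, then any nearest point of $Z$ appears in the sum \eqref{rot}. By \eqref{polar}, the $|dG|^2$-area of $U_j\cap\{|G|>L\}$ is thus at most $\pi C_0^2e^{-2j}\delta^2D$. The area measure of $|dG|^2$ is $|F|^2|Y|^2m$. Using the Cauchy--Schwarz inequality for the second estimate, we conclude that
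\begin{equation}\label{tail}
\int_{U_j\cap\{|G|>L\}}|Y|^2m\le\pi e^2C_0^2\delta^2D,\qquad
\int_{U_j\cap\{|G|>L\}}|Y|\,m\le\sqrt2\,\pi eC_0\delta D .
\end{equation}

Let $U_j'=\{x\in U_j\setminus E:\ |G|\le L,\ |Y|\ge\delta\}$. Since $|Y|\le2$ on $E$ and $D\le8d$, it follows from \eqref{flux} and \eqref{tail} that, for a universal constant $C_1$,
\[
\int_{U_j'}|Y|\,m\ge(2\pi-C_1\delta)d-2m(E\cap U_j).
\]
On $U_j'$ we have $|Y-1|^p\ge\frac12-\delta$. With $\kappa=\delta e^{-2}(1+L^2)^{-2}$, formula \eqref{density} gives
\[
f^p\mu_S\ge(2-4\delta)\,\kappa^{1-p}e^{-2j(1-p)}\,|Y|\,m\qquad\text{on }U_j' .
\]
Summing over $j\ge j_0$ and applying Lemma \ref{Bad}, we obtain
\[
\frac{\nT\Sigma}d\ge(2-4\delta)\,\kappa^{1-p}\left((2\pi-C_1\delta)\frac{e^{-2j_0(1-p)}}{1-e^{-2(1-p)}}-2C_\delta\right).
\]
The right-hand side does not depend on $\Sigma$. Multiplied by $1-p$, it tends to $(1-2\delta)(2\pi-C_1\delta)$ as $p\to1$. Letting $\delta\to0$ completes the proof.
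\end{proof}

\subsection{Comparison with the catenoid}
\begin{proof}[Proof of Theorem \ref{Main}]
A properly embedded minimal surface in $\R^3$ with $\nT\Sigma<\infty$ has finite total curvature. This is \cite[Proposition 5.7]{BM}, which rests on the quadratic curvature decay theorem of \cite{MPR}. So all three terms are infinite if the total curvature is infinite. They all vanish on a plane. It remains to treat admissible surfaces, for which the upper bound is Corollary \ref{Upper}.

Define $\theta(\alpha)$ to be the infimum of $\nT\Sigma/(c_\alpha d)$ over admissible surfaces. The catenoid gives $\theta\le1$. By Proposition \ref{Small} and \eqref{clim}, $\theta(\alpha)\to1$ as $\alpha\to0$. By Proposition \ref{Large}, for each $\delta\in(0,1)$ there is a $t>0$ with
\[
\theta(\alpha)\ge(1-\delta)^2\,t^p\,\frac{4\pi}{c_\alpha}\qquad\text{for all }\alpha>0 .
\]
With \eqref{clim}, this shows that $\theta(\alpha)\to1$ as $\alpha\to\infty$. It also shows that $\theta$ has a positive lower bound on $[\alpha_1,\infty)$ for every $\alpha_1>0$. Hence $\theta_0=\inf\theta>0$.
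\end{proof}

\begin{proof}[Proof of Corollary \ref{Gap}]
We may assume that $\Sigma$ is admissible. By the monotonicity formula it has more than one end. The catenoid is the only admissible surface with two ends \cite{Sch}, and the only one of genus zero \cite{LR}. So $\Sigma$ has positive genus and at least three ends. By \eqref{count},
\[
d=\operatorname{genus}(M)+\#\{\text{ends}\}-1\ge3.
\]
Now choose $\alpha_0$ so that $\theta\ge\frac23$ outside $(\alpha_0,1/\alpha_0)$, and take $d_0=2/\theta_0$.
\end{proof}

\begin{rem}\label{Scherk}
One has $\theta(\alpha)<1$ for all large $\alpha$. A period of Scherk's singly periodic surface has Gauss map of degree one, and $q$ is a multiple of $(1+G^4)^{-1}$. Its function $f$ is that of the catenoid multiplied by $12|G|^4/|1+G^4|^2$. The spherical mean of $\log|G-a|$ is $\frac12\log(1+|a|^2)$, so the logarithm of this factor has mean $\log\frac34<0$. Differentiating \eqref{fdef} at $p=0$ shows that the value $s_\alpha$ of $\nT{\cdot}$ on a period is less than $c_\alpha$ for large $\alpha$.

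The Costa--Hoffman--Meeks surface of genus $k$ has $d=k+2$ and consists of $k+1$ congruent wedges. Suitably rescaled, these subconverge to a period of Scherk's surface \cite{HM}. The $\mu_S$-area of a wedge tends to $4\pi$, the area of the limit. By Corollary \ref{Upper}, applied with an exponent in $(p,1)$, the functions $f^p$ are uniformly integrable on the wedges. So their integrals converge to $s_\alpha$, and $\theta(\alpha)\le s_\alpha/c_\alpha<1$.
\end{rem}

\section{The Sharp Curvature Estimate}\label{CurvSec}
We now run the blow-up argument of \cite[Section 5.1]{BM} with intrinsic balls. We use the theorem of Meeks and Rosenberg \cite{MR} that a complete embedded minimal surface in $\R^3$ with positive injectivity radius is proper. It applies in particular when $|A|$ is bounded.

\begin{proof}[Proof of Theorem \ref{Curv}]
Fix $\Lambda<\infty$ and suppose the estimate fails. Then there are embedded minimal surfaces $\Sigma_k$ with $\nT{\Sigma_k}\le\Lambda$, and compact intrinsic balls of radius $R_k$ about points $x_k$, such that $R_k|A|(x_k)\to\infty$. Let $x_k'$ maximize $(R_k-\operatorname{dist}(x_k,\cdot))|A|$ on the ball. Translate $x_k'$ to the origin and rescale so that $|A|(x_k')=1$. Then $|A|\le2$ on compact intrinsic balls about $x_k'$ whose radii tend to infinity.

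A subsequence converges smoothly, in the sense of pointed immersions, to a complete non-flat minimal immersion $\widetilde\Sigma\to\R^3$ with $|A|\le2$. In this convergence each compact domain of $\widetilde\Sigma$ is identified with a domain of $\Sigma_k$ for large $k$. The integrand defining $\nT{\Sigma_k}$ converges locally uniformly away from the isolated umbilic points of $\widetilde\Sigma$. Hence $\nT{\widetilde\Sigma}\le\Lambda$.

The limit has no transverse double points. Two minimal surfaces through a point either coincide near it or meet transversally at nearby points. So any two sheets of $\widetilde\Sigma$ through a point of $\R^3$ coincide locally. It follows that $\widetilde\Sigma$ is a Riemannian covering of a complete embedded minimal surface $\Sigma_\infty$ with $|A|\le2$. By \cite{MR}, $\Sigma_\infty$ is proper, and therefore
\[
\epsilon(\alpha)\le\nT{\Sigma_\infty}\le\nT{\widetilde\Sigma}\le\Lambda .
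\]
This proves the estimate for $\Lambda<\epsilon(\alpha)$, and \eqref{eps} gives the second assertion.

Suppose in addition that the $\Sigma_k$ have genus zero. Then so does $\widetilde\Sigma$. The covering $\widetilde\Sigma\to\Sigma_\infty$ is finite because $\nT{\Sigma_\infty}>0$ and $\nT{\widetilde\Sigma}<\infty$. Thus $\Sigma_\infty$ has genus zero. It has finite total curvature by Theorem \ref{Main}, so it is a catenoid by \cite{LR}. Hence $\Lambda\ge c_\alpha$.

Finally, if $\Lambda>\epsilon(\alpha)$, there is a non-flat properly embedded minimal surface in $\R^3$ with $\nT\Sigma\le\Lambda$. If $\Lambda=c_\alpha$, the catenoid is such a surface. Letting $R\to\infty$ at a non-umbilic point shows that the estimate fails.
\end{proof}

\begin{rem}
Theorem \ref{Main} and Corollary \ref{Gap} extend to all complete embedded minimal surfaces. If $\nT\Sigma<\infty$, then Theorem \ref{Curv}, applied outside a compact set, shows that $|A|$ is bounded, so $\Sigma$ is proper by \cite{MR}. If the total curvature is finite, then $\Sigma$ is proper by \cite{JM}. In the remaining case both quantities are infinite.
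\end{rem}

\end{document}
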